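\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\po}{\partial\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[The domain of the Dirichlet Laplacian]{The domain of the Dirichlet Laplacian on a Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The estimate $\|\nabla^2u\|_p\le C\|\Delta u\|_p$ for the Dirichlet problem can fail for every $p$, even in a $C^1$ domain. We prove that it is restored, and becomes an equivalence, when $u$ is divided by the torsion function $\tau$:
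$$\|\Delta u\|_p\approx\|\tau\nabla^2(u/\tau)\|_p+\|u/\tau\|_p .$$
This identifies the domain of the Dirichlet Laplacian in $L^p$. It holds for $1<p\le5/3$ in every bounded Lipschitz domain, for $1<p\le2$ in planar Lipschitz domains and in polyhedra, where the range is sharp, and for all $1<p<\infty$ in $C^1$ domains and in convex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Calder\'on--Zygmund inequality, by which a solution of Poisson's equation has two more derivatives in $L^p$ than its data, is the starting point of elliptic regularity theory. Up to the boundary, it is well understood for two kinds of geometry. In the first, the boundary is smooth enough, or convex with $p\le2$, and the inequality holds as it stands. In the second, the domain is a polygon or a polyhedron, and the inequality fails in a way that can be computed by separation of variables. A general Lipschitz domain, or even a general $C^1$ domain, is of neither kind. We prove a two-sided second order estimate in such domains. It shows that all the boundary singularities of the Hessian are carried by a single function, which does not depend on the data.

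Throughout, $\Omega\subset\RR^d$, $d\ge2$, is a bounded Lipschitz domain, $\delta(x)=\dist(x,\po)$, and $G$ is the Green function of $\Omega$. The solution of $-\Delta u=f$ with zero boundary values is $u=Gf=\int G(\cdot,y)f(y)\,dy$. For $1<p<\infty$ the domain of the Dirichlet Laplacian in $L^p(\Omega)$, that is, of the generator of the heat semigroup, is
$$D_p=\{Gf:\ f\in L^p(\Omega)\}.$$
The problem is to say which functions belong to $D_p$.

If $\po$ is $C^{1,1}$, the answer is $D_p=W^{2,p}\cap W^{1,p}_0$ \cite{GT}. The smoothness assumption has been relaxed to a multiplier condition by Maz'ya and Shaposhnikova \cite{MS}. The same answer holds in convex domains for $1<p\le2$, by the work of Kadlec, Adolfsson and Fromm \cite{Ka,A,F}, but not for $p>2$. In polygons and polyhedra one has to add singular functions attached to the vertices and edges; see Kondrat'ev, Grisvard and Dauge \cite{Ko,G,Da}.

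Beyond these classes, the results on second derivatives are negative. Dahlberg \cite{D2} found a Lipschitz domain in which the Calder\'on--Zygmund inequality fails for every $p>1$. Jerison and Kenig \cite{JK2} found a $C^1$ domain and a smooth $f$ with $\nabla^2u\notin L^1$. Their positive theory stops at smoothness $1+1/p$, and Costabel \cite{Co} showed that no more is true in $C^1$ domains. Lin, Yang, Yang, Yuan and Zhang \cite{LY+} recently showed that the solutions need not even lie in the interpolation space halfway between $H^1_0$ and $H^2\cap H^1_0$. One can regain two derivatives by inserting powers of $\delta$ in the norms of both $u$ and $f$ \cite{KK,LLRV}, but this describes the Laplacian on a different space. To our knowledge, no description of $D_p$ by an equivalent Sobolev-type norm was known for any $p$ in a general $C^1$ domain, or for $p>2$ in a general convex domain.

Our description uses the {\it torsion function} $\tau=G1$. If $u=\tau\theta$, then
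\begin{equation}\label{conj}
\Delta u=\tau\Delta\theta+2\nabla\tau\cdot\nabla\theta-\theta=\tau^{-1}\operatorname{div}(\tau^2\nabla\theta)-\theta .
\end{equation}
This conjugation is used in spectral theory, where $\tau$ is called the landscape function \cite{ADFJM,DFM}. It is also known that a quotient of solutions is more regular than the solutions themselves. Quotients of positive harmonic functions vanishing on a Lipschitz boundary are H\"older continuous with a small exponent \cite{JK1}; see \cite{AS} for equations with a right-hand side. On a $C^{k,\alpha}$ boundary, $k\ge1$, they are of class $C^{k,\alpha}$, by De Silva and Savin \cite{DS}; see also \cite{TTV}. What we need is integrability of their derivatives near a boundary that is not flat at any scale.

To state the results, let
$$E_p=\{\theta\in W^{2,p}_{\rm loc}(\Omega):\ \|\theta\|_{E_p}:=\|\tau\nabla^2\theta\|_p+\|\theta\|_p<\infty\}.$$
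We say that {\it $\Omega$ has the property $(CZ_p)$} if $D_p=\{\tau\theta:\theta\in E_p\}$ and, for all $u=\tau\theta\in D_p$,
\begin{equation}\label{CZ}
C^{-1}\|\Delta u\|_p\le\|\theta\|_{E_p}\le C\|\Delta u\|_p,\qquad \Big\|\frac\tau\delta\nabla\theta\Big\|_p\le C\|\Delta u\|_p,
\end{equation}
with $C=C(\Omega,p)$.

\begin{theorem}[Lipschitz domains]\label{T1}
For every bounded Lipschitz domain $\Omega\subset\RR^d$ there is $\eps>0$ such that $(CZ_p)$ holds for $1<p<\frac53+\eps$.
\end{theorem}

Three features of this statement deserve comment.
\begin{itemize}
\item The Lipschitz constant and the dimension are arbitrary, and the range $1<p\le5/3$ depends on neither.
\item The data lie in unweighted $L^p$, the estimate goes both ways, and no boundary condition is imposed on $\theta$.
\item Since $|\nabla\tau|\le d\tau/\delta$, the Leibniz rule turns \eqref{CZ} into
$$\Big\|\nabla^2u-\frac u\tau\,\nabla^2\tau\Big\|_p\le C\|\Delta u\|_p,$$
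although $\nabla^2u$ itself need not be integrable.
\end{itemize}

In the most commonly used classes of domains we obtain the full range of exponents. Call $\Omega$ {\it flat from outside} if for each $\eta>0$ there is $r_\eta>0$ with the following property: for $\xi\in\po$ and $s\le r_\eta$ there is a unit vector $e$ such that $(y-\xi)\cdot e>-\eta s$ for all $y\in\Omega\cap B(\xi,s)$. All $C^1$ domains and all convex domains are flat from outside. By a {\it polyhedron} we mean a bounded Lipschitz domain whose boundary lies in a finite union of hyperplanes.

\begin{theorem}[Sharp ranges]\label{T2}
Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain.
\begin{enumerate}
\item If $\Omega$ is flat from outside, then $(CZ_p)$ holds for all $1<p<\infty$.
\item If $d=2$, or if $\Omega$ is a polyhedron, then there is $\eps>0$ such that $(CZ_p)$ holds for $1<p<2+\eps$.
\end{enumerate}
For every $d\ge2$ and $p>2$ there is a polyhedron in $\RR^d$ in which $(CZ_p)$ fails.
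\end{theorem}

One case is left undecided: we do not know whether $5/3$ can be replaced by $2$ in Theorem~\ref{T1} when $d\ge3$.

As an application, the single function $\tau$ removes the loss of accuracy that boundary singularities cause on uniform grids. Let $\mathcal Q_t$ be the space of continuous functions on $\RR^d$ that are polynomials of degree at most $2$ in each variable on each cube of the grid $t\ZZ^d$.

\begin{theorem}\label{T3}
For $\Omega$ and $p$ as in Theorem~\ref{T1}, or as in parts {\rm(1)} and {\rm(2)} of Theorem~\ref{T2}, and for all small $t>0$,
$$\inf_{\phi\in\mathcal Q_t}\|\nabla(Gf-\tau\phi)\|_p\le Ct\,\|f\|_p\qquad\text{for all }f\in L^p(\Omega).$$
\end{theorem}

Thus, once $\tau$ is known, the Galerkin method in $\tau\mathcal Q_t$ converges in energy with order one in any planar Lipschitz domain and any polyhedron. The use of splines multiplied by a weight is classical; see \cite{HRW}.

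Section~\ref{S2} reduces these theorems to an integrability condition on quotients of harmonic functions, and Section~\ref{S3} verifies that condition. The exponent $5/3$ comes from combining three bounds: Dahlberg's $L^2$ estimate for harmonic measure, a pointwise bound that follows from the Alt--Caffarelli--Friedman formula, and a weighted energy estimate that follows from the identity \eqref{identity}.

\section{Main estimates: direct and reverse inequalities}\label{S2}

Constants $C,c>0$ may depend on $\Omega$ and on the exponents, but not on points, scales or functions. Sums over $r$, $s$ or $t$ run over integer powers of $2$. Functions on $\Omega$ are extended by zero. We write $\hat x$ for a point of $\po$ nearest to $x$, and $T(\xi,r)=\Omega\cap B(\xi,r)$. Near $\xi\in\po$ we use orthonormal coordinates in which $\Omega=\{x_d>\varphi(x')\}$ with $|\nabla\varphi|\le m$, and we put $A(\xi,r)=\xi+re_d$. A {\it solution in $T(\xi,r)$} is a harmonic function there that vanishes continuously on $\po\cap B(\xi,r)$. Fix $x_0\in\Omega$ and let $h=G(\cdot,x_0)$.

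We use the following classical facts. There are a power of two $\Lambda\ge20(m+1)$ and a radius $r_1>0$ with these properties. Let $\xi\in\po$, $r\le r_1$ and $A=A(\xi,r)$. Then $B(\xi,\Lambda r)$ lies in the coordinate patch and does not contain $x_0$. For every positive solution $v$ in $T(\xi,\Lambda r)$,
\begin{equation}\label{BH}
c\,\frac h{h(A)}\le\frac v{v(A)}\le C\frac h{h(A)},\qquad c\Big(\frac\delta r\Big)^{C}\le\frac h{h(A)}\le C\qquad\text{in }T(\xi,10r).
\end{equation}
These are the boundary Harnack principle, the Harnack inequality and the Carleson estimate \cite{JK1}. Next, by a lemma of Caffarelli \cite[Chapter 11]{CS},
\begin{equation}\label{mono}
\partial_dh\ge c\,h/\delta\qquad\text{in }T(\xi,10r).
\end{equation}
Finally, for $0<\ell\le r$,
\begin{equation}\label{Dahl}
\int_{T(\xi,2r)\cap\{\ell<\delta\le2\ell\}}\Big(\frac h\delta\Big)^2dx\le C\,\ell\,r^{d-1}\Big(\frac{h(A)}r\Big)^2 .
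\end{equation}
Indeed, $h(x)/\delta(x)$ is comparable to the mean of the Poisson kernel on $\po\cap B(\hat x,\delta(x))$, and that kernel satisfies a reverse H\"older inequality with exponent $2$; both statements are due to Dahlberg \cite{D1}. We also use the standard bound
\begin{equation}\label{Green}
G(x,y)\le C|x-y|^{2-d}\Big(1+\log^+\frac{\delta(x)}{|x-y|}\Big),
\end{equation}
in which the logarithm is needed only for $d=2$.

A positive harmonic function $v$ in $B(x,s)$ satisfies $|\nabla v(x)|\le d\,v(x)/s$. Applying this to $\tau+|\cdot-x|^2/(2d)$, and comparing $\tau$ with the torsion function of $B(x,\delta(x))$, we get
\begin{equation}\label{tau}
|\nabla\tau|\le d\,\tau/\delta,\qquad\tau\ge\delta^2/(2d).
\end{equation}

Put $\Lambda'=2\Lambda^2$, and fix a power of two $r_0\le r_1/\Lambda'$. For $x\in\Omega$ and $s>0$ let
$$\gamma_s(x)=\sup\Big\{\Big|\nabla_x\log\frac{G(x,y)}{G(x,z)}\Big|:\ y,z\in\Omega,\ |y-x|>s,\ |z-x|>s\Big\},$$
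with $\sup\emptyset=0$. This function is lower semicontinuous in $x$, nonincreasing in $s$, and at most $2d/\min(s,\delta(x))$. For $r\le r_0$ define
$$K_r(x)=\frac{r\,h(x)}{\delta(x)\,\sup_{B(x,r)}h},\qquad L_r(x)=r\,\gamma_{\Lambda'r}(x)\,K_r(x)\qquad\text{if }\delta(x)\le r,$$
and $K_r(x)=L_r(x)=0$ otherwise. By \eqref{BH},
\begin{equation}\label{Kcomp}
K_r\approx\frac{r\,h}{\delta\,h(A(\xi,r))}\qquad\text{in }T(\xi,2r)\cap\{\delta\le r\}.
\end{equation}

\begin{theorem}\label{crit}
Let $1<q<\infty$, and assume that
\begin{equation}\label{Hq}
\int_{T(\xi,2r)}(K_r^q+L_r^q)\,dx\le Cr^d\qquad\text{for all }\xi\in\po,\ r\le r_0 .
\end{equation}
Then $(CZ_p)$ and the conclusion of Theorem~\ref{T3} hold for $1<p<q$.
\end{theorem}

\begin{proof}
Let $\M_rf(x)=\sup_{s\ge r}s^{-d}\int_{B(x,s)}|f|$ and $\M f=\sup_{r>0}\M_rf$.

\step{Step I: summation over scales}
Suppose that the functions $N_r\ge0$, $r\le r_0$, vanish where $\delta>r$ and satisfy $\int_{T(\xi,2r)}N_r^q\le Cr^d$ for all $\xi\in\po$. We claim that
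\begin{equation}\label{sum}
\Big\|\sum_{r\le r_0}N_r\,\M_rf\Big\|_p\le C\|f\|_p .
\end{equation}
The proof is the usual duality argument for sparse operators. Let $\Xi_r$ be a maximal $r/2$-separated subset of $\po$. The sets $T(\xi,2r)$, $\xi\in\Xi_r$, cover $\Omega\cap\{\delta\le r\}$. If $c$ is small, then $\delta\approx r$ on the ball $B_{\xi,r}=B(A(\xi,r),cr)$. Hence these balls, taken over all dyadic $r\le r_0$ and $\xi\in\Xi_r$, have bounded overlap.

Let $0\le g\in L^{p'}$. For every $z\in B_{\xi,r}$ we have $\M_rf\le C\M f(z)$ on $T(\xi,2r)$, and so by H\"older's inequality
$$\int_{T(\xi,2r)}N_r\,(\M_rf)\,g\le Cr^d\,\M f(z)\,\big(\M(g^{q'})(z)\big)^{1/q'}.$$
Average in $z$ and sum over $\xi$ and $r$. The result is at most $C\int\M f\,(\M(g^{q'}))^{1/q'}$. Since $q'<p'$, this is at most $C\|f\|_p\|g\|_{p'}$, and \eqref{sum} follows.

\step{Step II: a pointwise bound for the quotient}
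Let $f$ be bounded, $u=Gf$ and $\theta=u/\tau$. Fix $x\in\Omega$ and set
$$\tau_s(x)=\int_{s/2<|y-x|<4s}G(x,y)\,dy,\qquad\text{so that}\quad\sum_s\tau_s(x)=3\tau(x).$$
The function $G(x,\cdot)$ is subharmonic in $\RR^d\setminus\{x\}$. Hence it is at most $Cs^{-d}\tau_s(x)$ on the annulus $R_s=\{s<|y-x|\le2s\}$, and
\begin{equation}\label{ann}
\int_{R_s}G(x,y)|f(y)|\,dy\le C\tau_s(x)\,\M_sf(x).
\end{equation}
Summing in $s$ gives
\begin{equation}\label{theta}
|\theta|\le C\M f .
\end{equation}
Next,
$$\tau^2\nabla\theta(x)=(\tau\nabla u-u\nabla\tau)(x)=\iint G(x,y)G(x,z)\,\nabla_x\log\frac{G(x,y)}{G(x,z)}\,f(y)\,dy\,dz .$$
By \eqref{ann}, the region $y\in R_s$, $z\in R_t$ contributes at most $C\tau_s\tau_t\,\gamma_{\min(s,t)}\,\M_{\min(s,t)}f$. We sum first over the larger of the two indices and divide by $\tau$. This gives
\begin{equation}\label{wr}
\tau|\nabla\theta|\le C\sum_s\gamma_s\,\tau_s\,\M_sf .
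\end{equation}

We have two bounds for $\tau_s$:
\begin{equation}\label{taus}
\tau_s\le Cs^2\Big(1+\log^+\frac\delta s\Big)\ \text{ for all }s,\qquad\tau_{\Lambda'r}\le Cr\,\delta\,K_r\ \text{ if }\delta\le r\le r_0 .
\end{equation}
The first follows from \eqref{Green}. For the second, let $v$ be the Green potential of the annulus that defines $\tau_{\Lambda'r}(x)$. It is either zero or a positive solution in $T(\hat x,\Lambda r)$, and $v(A(\hat x,r))\le Cr^2$ by \eqref{Green}. Now apply \eqref{BH} and \eqref{Kcomp}. The same argument gives $\tau_s\le C\delta K_{r_0}$ when $s>\Lambda'r_0$ and $\delta\le r_0$.

In \eqref{wr}, the terms with $s<\Lambda'\delta$ have $\gamma_s\le C/s$, so they add up to at most $C\delta\M f$. The term with $s=\Lambda'r$, $\delta\le r\le r_0$, is at most $C\delta L_r\M_rf$. There are boundedly many nonzero terms with $s>\Lambda'r_0$. Each is at most $C\delta L_{r_0}\M_{r_0}f$ if $\delta\le r_0$, and at most $C\delta\M f$ if $\delta>r_0$. Therefore
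\begin{equation}\label{point}
\frac\tau\delta|\nabla\theta|\le C\M f+C\sum_{r\le r_0}L_r\,\M_rf .
\end{equation}

\step{Step III: the direct inequality}
By \eqref{theta}, \eqref{point} and Step I,
$$\|\theta\|_p+\|\tau\delta^{-1}\nabla\theta\|_p\le C\|f\|_p .$$
Then \eqref{conj} and \eqref{tau} give $\|\tau\Delta\theta\|_p\le C\|f\|_p$. Let $B=B(x,\delta(x)/4)$. The interior Calder\'on--Zygmund estimate, applied to $\theta$ minus its mean on $2B$, and the Poincar\'e inequality yield
$$\|\nabla^2\theta\|_{L^p(B)}\le C\|\Delta\theta\|_{L^p(2B)}+C\delta(x)^{-1}\|\nabla\theta\|_{L^p(2B)} .$$
By \eqref{tau}, $\tau\approx\tau(x)$ on $2B$. We multiply by $\tau(x)$ and sum the $p$-th powers over a Whitney covering, and obtain $\|\tau\nabla^2\theta\|_p\le C\|f\|_p$. Since $G$ is continuous from $L^p$ to $W^{2,p}_{\rm loc}$, these bounds extend to all $f\in L^p$. This proves the two upper bounds in \eqref{CZ}, and that $D_p\subset\tau E_p$.

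\step{Step IV: a Hardy inequality}
Let $\xi\in\po$, $r\le r_0/(2\Lambda)$ and $B^*=B(\xi+\frac12\Lambda re_d,r)$. We claim that, for $F\in W^{1,p}_{\rm loc}(\Omega)$ with mean $F_*$ on $B^*$,
\begin{equation}\label{Hardy}
\Big\|\frac\tau\delta(F-F_*)\Big\|_{L^p(T(\xi,r))}\le C\|\tau\nabla F\|_{L^p(T(\xi,\Lambda r))}.
\end{equation}
For $x\in T(\xi,r)$ let $\Gamma(x)$ be the convex hull of $\{x\}\cup B^*$. Since $\Lambda\ge20(m+1)$, this set lies in $T(\xi,\Lambda r)$, and $\delta(y)\ge c(\delta(x)+|x-y|)$ for $y\in\Gamma(x)$. By the usual potential estimate \cite[Lemma 7.16]{GT}, for almost every $x$,
\begin{equation}\label{pot}
|F(x)-F_*|\le C\int_{\Gamma(x)}|\nabla F(y)|\,|x-y|^{1-d}\,dy .
\end{equation}

We compare $\tau(x)$ with $\tau(y)$ for $y\in\Gamma(x)$. If $|x-y|\le\delta(x)$, then $\tau(x)\le C\tau(y)$ by \eqref{tau}. Otherwise $s/2<|x-y|\le s$ for a dyadic $s\in[\delta(x),r_0]$. Write $\tau=\tau'+\tau''$, where $\tau'$ is the Green potential of $B(x,\Lambda's)$. The function $\tau''$ is zero or a positive solution in $T(\hat x,\Lambda s)$, and $\delta(y)\ge cs$. So \eqref{BH} gives
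$$\tau''(x)\le C\tau(y)\,\delta(x)K_s(x)/s .$$
By \eqref{taus}, $\tau'(x)\le C\delta(x)^2+C\delta(x)\sum_{t\le s}tK_t(x)$, while $\tau(y)\ge cs^2$ by \eqref{tau}. Hence
$$\frac{\tau(x)}{\delta(x)}\le C\,\frac{\tau(y)}s\,N_s(x),\qquad\text{where}\quad N_s=\mathbf 1_{\{\delta\le s\}}\Big(1+\sum_{t\le s}\frac tsK_t\Big).$$
Let $g=\tau|\nabla F|\mathbf 1_{T(\xi,\Lambda r)}$. Inserting these comparisons in \eqref{pot}, we get
$$\frac\tau\delta|F-F_*|\le C\M g+C\sum_{s\le r_0}N_s\,\M_sg\qquad\text{in }T(\xi,r).$$
For $t\le s$ and $\xi'\in\po$, a covering argument and \eqref{Hq} give $\int_{T(\xi',2s)}K_t^q\le Cs^d$. By Minkowski's inequality the $N_s$ satisfy the hypothesis of Step I, and \eqref{Hardy} follows.

\step{Step V: the reverse inequality}
Let $\theta\in E_p$. Cover $\po$ by finitely many balls of radius $r_0/(2\Lambda)$ centered on $\po$, and apply \eqref{Hardy} to $F=\nabla\theta$. On compact subsets of $\Omega$, the $L^p$ norm of $\nabla\theta$ is at most $C\|\theta\|_{E_p}$ by interpolation. Hence $\|\tau\delta^{-1}\nabla\theta\|_p\le C\|\theta\|_{E_p}$. By \eqref{conj} and \eqref{tau}, the function $f=-\Delta(\tau\theta)$ satisfies $\|f\|_p\le C\|\theta\|_{E_p}$.

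It remains to check that $\tau\theta=Gf$. Put $\theta_0=\theta-Gf/\tau$. Then $\tau\theta_0$ is harmonic, so $\operatorname{div}(\tau^2\nabla\theta_0)=\tau\theta_0$. Also $\tau\delta^{-1}\nabla\theta_0\in L^p$, by Step III and the previous paragraph. Choose $\kappa_\ell\in C_0^\infty(\Omega)$ with values in $[0,1]$ such that
\begin{equation}\label{kappa}
\kappa_\ell=0\text{ for }\delta\le\ell,\quad\kappa_\ell=1\text{ for }\delta\ge2\ell,\quad|\nabla^j\kappa_\ell|\le C\ell^{-j}\ \ (j=1,2).
\end{equation}
Testing the equation with $\kappa_\ell\arctan\theta_0$ gives
$$\int\kappa_\ell\,\tau\,\theta_0\arctan\theta_0\le C\int_{\{\delta\le2\ell\}}\frac{\tau^2}\delta|\nabla\theta_0| .$$
The right-hand side tends to $0$ with $\ell$, so $\theta_0=0$. This proves $(CZ_p)$.

\step{Step VI: approximation}
For $z\in\RR^d$, small $\rho>0$ and $F\in W^{1,p}_{\rm loc}(\Omega)$, there is a constant $b$ such that
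$$\Big\|\frac{\tau\,(F-b)}{\min(\delta,\rho)}\Big\|_{L^p(\Omega\cap B(z,\rho))}\le C\|\tau\nabla F\|_{L^p(\Omega\cap B(z,4\Lambda\rho))}.$$
If $B(z,2\rho)$ meets $\po$, this follows from \eqref{Hardy} with $r=3\rho$. Otherwise it is the Poincar\'e inequality. Let $\theta=Gf/\tau$, $z\in t\ZZ^d$ and $\rho=t\sqrt d$. Apply the inequality to $\nabla\theta$ with radius $4\Lambda\rho$, which produces a vector $b$, and then to $\theta-b\cdot x$ with radius $\rho$. We find an affine function $P_z$ with
$$\Big\|\frac{\tau|\theta-P_z|}{\min(\delta,t)}+\tau|\nabla(\theta-P_z)|\Big\|_{L^p(\Omega\cap B(z,\rho))}\le Ct\,\|\tau\nabla^2\theta\|_{L^p(\Omega\cap B(z,Ct))}.$$
Let $\chi_z$ be the piecewise multilinear hat functions of the grid, and let $\phi=\sum\chi_zP_z\in\mathcal Q_t$. Then $Gf-\tau\phi=\sum\tau\chi_z(\theta-P_z)$. By \eqref{tau} and bounded overlap, the gradient of this sum has $L^p$ norm at most $Ct\|\tau\nabla^2\theta\|_p\le Ct\|f\|_p$.
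\end{proof}

\section{Quotients of harmonic functions}\label{S3}

We now verify the hypothesis of Theorem~\ref{crit}.

\begin{theorem}\label{T4}
Condition \eqref{Hq} holds
\begin{enumerate}
\item for some $q>5/3$ in every bounded Lipschitz domain;
\item for every $1<q<\infty$ if $\Omega$ is flat from outside;
\item for some $q>2$ if $\Omega$ is a polyhedron, or if $d=2$.
\end{enumerate}
\end{theorem}

The bounds for $K_r$ are essentially those behind the known gradient estimates for Green potentials \cite{D2,JK2}; the work is in bounding $L_r$. In the plane, $L_r$ is controlled by the square of the derivative of a conformal map. So the threshold $q=2$ corresponds to the exponent $4$ in Brennan's conjecture, recently proved in \cite{O} (see also \cite{BIPS}). For Lipschitz domains that result is not needed. In higher dimensions, conformal maps are replaced by Lemmas~\ref{Lpoint} and~\ref{Lenergy} below.

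For an open set $\Sigma$ of the unit sphere, let $|\Sigma|$ be its normalized measure. Let $\alpha(\Sigma)\ge0$ be the number such that $\alpha(\alpha+d-2)$ is the bottom of the Dirichlet spectrum of $\Sigma$, with $\alpha(\emptyset)=\infty$. Friedland and Hayman \cite{FH} proved that, in every dimension,
\begin{equation}\label{FH}
\alpha(\Sigma)\ge2(1-|\Sigma|).
\end{equation}
We also need the differential inequality of Alt, Caffarelli and Friedman (\cite[Section 5]{ACF}, \cite[Chapter 12]{CS}). Let $w\ge0$ be continuous and subharmonic in $B(z,2r)$, with $w(z)=0$, and let $I_w(s)=\int_{B(z,s)}|\nabla w|^2|y-z|^{2-d}dy$. Then
\begin{equation}\label{ACF}
I_w(r)\le C\sup_{B(z,2r)}w^2,\qquad sI_w'(s)\ge2\,\alpha\big(\{\omega:w(z+s\omega)>0\}\big)\,I_w(s),
\end{equation}
the second for almost every $s<r$ with $I_w(s)>0$.

\begin{lemma}\label{Lsphere}
Let $\Sigma_+$ and $\Sigma_-$ be disjoint open subsets of $\Sigma$. Then $\alpha(\Sigma_+)+\alpha(\Sigma_-)\ge4-2|\Sigma|$. If $\Sigma\subset\{\omega\cdot e>-\eta\}$ for a unit vector $e$ and some $0\le\eta\le\frac12$, then
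$$\alpha(\Sigma)\ge1-C\eta,\qquad\alpha(\Sigma_+)+\alpha(\Sigma_-)\ge4-C\eta .$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{FH}. For the others, suppose first that $\eta=0$ and $e=e_d$. The hemisphere has $\alpha=1$, so $\alpha(\Sigma)\ge1$. By exhaustion we may assume that $\Sigma_\pm$ are smooth, connected and relatively compact in the hemisphere. Let $H_\pm$ be the positive harmonic function of degree $\alpha(\Sigma_\pm)>1$ in the cone over $\Sigma_\pm$ that vanishes on its boundary. The functions $H_\pm(y',|z|)/|z|$, with $(y',z)\in\RR^{d-1}\times\RR^3$, are positive and harmonic in disjoint cones of $\RR^{d+2}$ and vanish on their boundaries. Their degrees are $\alpha(\Sigma_\pm)-1$. By \eqref{FH} in $\RR^{d+2}$, these degrees add up to at least $2$.

For $\eta>0$, map the cap onto the hemisphere by a $(1+C\eta)$-bi-Lipschitz map. Dirichlet eigenvalues change by a factor of at most $1+C\eta$. The same is true of $\alpha$, which is a concave increasing function of the eigenvalue and vanishes at $0$.
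\end{proof}

Let $\Sigma(x,s)=\{\omega:x+s\omega\in\Omega\}$. We call a measurable function $\beta:(0,r)\to[0,1]$ {\it admissible at $x$} if, for each $s$,
$$\alpha(\Sigma_+)+\alpha(\Sigma_-)\ge2+2\beta(s)\quad\text{for all disjoint open }\Sigma_\pm\subset\Sigma(x,s).$$
The complement of $\Omega$ contains a truncated cone with vertex $\hat x$. Hence there is $\beta_0\in(0,\frac12)$ such that
\begin{equation}\label{cone}
|\Sigma(x,s)|\le1-\beta_0\qquad\text{for }x\in\overline\Omega,\ \ 2\delta(x)<s\le2r_0 .
\end{equation}
By Lemma~\ref{Lsphere}, the function $\beta_0\mathbf 1_{\{s>2\delta(x)\}}$ is always admissible.

In the next lemma we apply the monotonicity formula to the member of a linear family of solutions that vanishes at a given point. This device is familiar from free boundary problems, where it is applied to directional derivatives \cite{CKS,S}.

\begin{lemma}\label{Lpoint}
Let $r\le r_0$, let $v_1,v_2$ be positive solutions in $T(\xi,\Lambda r)$, and let $\beta$ be admissible at $x\in T(\xi,4r)$. Then
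\begin{equation}\label{grad}
\frac{h(x)}{h(A(\xi,r))}\Big|\nabla\log\frac{v_1}{v_2}(x)\Big|\le\frac Cr\exp\Big(-\int_0^r\beta(s)\frac{ds}s\Big).
\end{equation}
In particular, the left-hand side is at most $Cr^{-1}(\delta(x)/r)^{\beta_0}$. For $x\in T(\xi,2r)$,
\begin{equation}\label{Lbound}
L_r(x)\le C\frac r{\delta(x)}\exp\Big(-\int_0^r\beta(s)\frac{ds}s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $v_i(A(\xi,r))=1$ and let $w=v_1-\frac{v_1(x)}{v_2(x)}v_2$. By \eqref{BH}, $|w|\le C$ in $B(x,2r)$. Moreover $w(x)=0$ and $\nabla w(x)=v_1(x)\nabla\log(v_1/v_2)(x)$. So it suffices to bound $|\nabla w(x)|$, which we may assume to be nonzero.

The functions $w^+$ and $w^-$ are continuous and subharmonic in $B(x,2r)$. They vanish at $x$, and they are positive on disjoint subsets of $\Omega$. By \eqref{ACF} with center $x$, the function $J(s)=s^{-4}I_{w^+}(s)I_{w^-}(s)$ satisfies $sJ'\ge4\beta J$ and $J(r)\le Cr^{-4}$. Since $w$ is smooth near $x$, we have $J(0+)=c_d|\nabla w(x)|^4$ with $c_d>0$. Integration gives \eqref{grad}. Taking for $v_1,v_2$ the Green functions in the definition of $\gamma_{\Lambda'r}(x)$, and using \eqref{Kcomp}, we get \eqref{Lbound}.
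\end{proof}

The next lemma is where we use that $\Omega$ lies above a graph.

\begin{lemma}\label{Lenergy}
Let $0<\ell\le r\le r_0$, and let $v$ be a positive solution in $T(\xi,\Lambda r)$. Then
$$\int_{T(\xi,2r)\cap\{\delta>\ell\}}K_r\,\Big|\nabla\log\frac vh\Big|^2dx\le Cr^{d-2}\log\frac{2r}\ell .$$
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and normalize $h=v=1$ at $A(\xi,1)$. In $T(\xi,10)$ put
$$\vartheta=\frac vh,\qquad Z=h|\nabla\vartheta|^2,\qquad Y=\frac{(h\,\partial_d\vartheta)^2}{\partial_dh}.$$
Then $\vartheta\approx1$ by \eqref{BH}, and $0\le Y\le C\delta Z$ by \eqref{mono}.

If $a$ and $b$ are harmonic and $b>0$, then $\Delta(a^2/b)=2b|\nabla(a/b)|^2$. In particular $\Delta(v^2/h)=2Z$. The function $v^2/h$ is nonnegative, bounded by $C$, and vanishes continuously on $\po$, so its extension by zero is subharmonic in $B(\xi,10)$. Testing its Laplacian against a cutoff function gives
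\begin{equation}\label{Z}
\int_{T(\xi,4)}Z\le C .
\end{equation}

Since $h\,\partial_d\vartheta=\partial_dv-\vartheta\,\partial_dh$, we have
$$Y=\frac{(\partial_dv)^2}{\partial_dh}-\partial_d\Big(\frac{v^2}h\Big).$$
The functions $\partial_dv$ and $\partial_dh$ are harmonic, and the second is positive. Taking the Laplacian, we obtain
\begin{equation}\label{identity}
\Delta Y+2\,\partial_dZ=2\,\partial_dh\,\Big|\nabla\frac{\partial_dv}{\partial_dh}\Big|^2\ge0 .
\end{equation}
Consequently
\begin{equation}\label{weak}
2\int Z\,\partial_d\phi\le\int Y\Delta\phi\qquad\text{for }0\le\phi\in C_0^\infty(T(\xi,4)).
\end{equation}

For $0<\sigma\le1$ let $\zeta=\log(1+h/\sigma)$. In $T(\xi,4)$,
$$\Delta\zeta\le0,\qquad\partial_d\zeta=\frac{\partial_dh}{h+\sigma}>0,\qquad\zeta+\delta|\nabla\zeta|\le C\min\Big(\frac h\sigma,\ \log\frac2\sigma\Big).$$
Take $0\le\chi\in C_0^\infty(B(\xi,3))$ equal to $1$ on $B(\xi,2)$, and use \eqref{weak} with $\phi=\zeta\chi\kappa_t$, where $\kappa_t$ is as in \eqref{kappa}. Since $Y\le C\delta Z$, the terms in which $\kappa_t$ is differentiated are bounded by
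$$\frac C{\sigma t}\int_{T(\xi,3)\cap\{t\le\delta\le2t\}}hZ\le\frac C\sigma\,t^{2\beta_0}.$$
Here we used that $hZ=(h|\nabla\vartheta|)^2\le C\delta^{2\beta_0}$ by Lemma~\ref{Lpoint}, and that the layer has measure at most $Ct$. The other terms in which $\chi$ is differentiated are bounded by $C\log(2/\sigma)$, because of \eqref{Z}. The term $\int Y\chi\kappa_t\Delta\zeta$ is nonpositive. Letting $t\to0$, we find
$$\int_{T(\xi,2)}Z\,\frac{\partial_dh}{h+\sigma}\le C\log\frac2\sigma .$$
By \eqref{BH} we may take $\sigma=c\ell^C$ so that $h\ge\sigma$ on $T(\xi,2)\cap\{\delta>\ell\}$. There the integrand is at least $cZ/\delta$ by \eqref{mono}, and the lemma follows from \eqref{Kcomp}.
\end{proof}

To use this bound, we replace the supremum in $\gamma_s$ by an average.

\begin{lemma}\label{Lavg}
Let $r\le r_0$ and $W=\{y\in\Omega:\Lambda r<|y-\xi|<4\Lambda r\}$. For $x\in T(\xi,2r)$,
$$\gamma_{\Lambda'r}(x)\le Cr^{-d}\int_W\Big|\nabla_x\log\frac{G(x,y)}{h(x)}\Big|\,dy .$$
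\end{lemma}

\begin{proof}
It suffices to bound $|\nabla\log(v/h)(x)|$ for $v=G(\cdot,z)$ with $|z-x|>\Lambda'r$. Let $A=A(\xi,r)$. By \eqref{BH} at scale $\Lambda r$, we have $v\le Cv(A)$ in $T(\xi,10\Lambda r)$. Let $\chi$ be a standard cutoff function, equal to $1$ on $B(\xi,2\Lambda r)$ and supported in $B(\xi,3\Lambda r)$. Then $\chi v=G\psi$ with $\psi=-2\nabla\chi\cdot\nabla v-v\Delta\chi$, and Caccioppoli's inequality gives $\|\psi\|_1\le Cr^{d-2}v(A)$. Thus
$$\nabla(v/h)(x)=\int\Psi(y)\psi(y)\,dy,\qquad\text{where}\quad\Psi(y)=\nabla_x\frac{G(x,y)}{h(x)} .$$
Outside $B(\xi,\Lambda r)$, the function $\Psi$ is harmonic in $\Omega$ and bounded by $CG(x,y)/(h(x)\delta(x))$, so it vanishes continuously on $\po$. Hence $|\Psi|$ is subharmonic there, and $|\Psi|\le Cr^{-d}\int_W|\Psi|$ on the support of $\psi$. Finally, \eqref{BH} and \eqref{Green} give $G(x,y)/h(x)\le Cr^{2-d}/h(A)$ for $y\in W$, and $v(x)/h(x)\ge c\,v(A)/h(A)$. Combining these bounds proves the lemma.
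\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Fix $\xi$ and $r$, and rescale so that $r=1$. Write $K=K_1$, $L=L_1$ and $\gamma=\gamma_{\Lambda'}$, so that $L=K\gamma$. For dyadic $\ell\le\frac12$ let $S_\ell=T(\xi,2)\cap\{\ell<\delta\le2\ell\}$. Then $|S_\ell|\le C\ell$, and by \eqref{Dahl},
\begin{equation}\label{K2}
\int_{S_\ell}K^2\le C\ell .
\end{equation}
Since $K\le1/\delta$, it follows that $\int_{T(\xi,2)}K^q\le C$ for every $q<3$.

\step{Step I: Lipschitz domains}
Lemma~\ref{Lenergy} applies to $v=G(\cdot,y)$ for each $y\in W$. Together with Lemma~\ref{Lavg} and the Cauchy--Schwarz inequality, it gives
$$\int_{S_\ell}K\gamma^2\le C\log(2/\ell).$$
By \eqref{Lbound}, $L\le C\ell^{\beta_0-1}$ on $S_\ell$. For $q\ge4/3$ we write
$$L^q=(K^2)^{1/3}\,(K\gamma^2)^{2/3}\,L^{q-4/3}.$$
H\"older's inequality and \eqref{K2} yield
$$\int_{S_\ell}L^q\le C\,\ell^{\frac13-(1-\beta_0)(q-\frac43)}\,\big(\log(2/\ell)\big)^{2/3}.$$
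This is summable over $\ell$ when $q<\frac43+\frac1{3(1-\beta_0)}$, a number larger than $5/3$. This proves (1).

\step{Step II: domains that are flat from outside}
We first record a bound for $K$ that holds in any Lipschitz domain. Let $x\in T(\xi,2)$ with $\delta=\delta(x)\le1$, and define $I_h$ with center $\hat x$. The function $h$ vanishes on a fixed fraction of $B(\hat x,2\delta)$. So the mean value and Poincar\'e inequalities give $h(x)^2\le CI_h(2\delta)$. Then \eqref{ACF} and \eqref{BH} imply
\begin{equation}\label{Kbound}
K(x)\le\frac C\delta\exp\Big(-\int_{2\delta}^2\alpha(\Sigma(\hat x,s))\,\frac{ds}s\Big).
\end{equation}

Now assume that $\Omega$ is flat from outside, and fix a small $\eta>0$. After our rescaling, the flatness condition holds at all scales up to $2c_\eta$, for some $c_\eta\in(0,1)$ independent of $\xi$ and $r$. By Lemma~\ref{Lsphere}, $\alpha(\Sigma(\hat x,s))\ge1-C\eta$ for $s\le c_\eta$. For $\delta/\eta\le s\le c_\eta$, the condition in $B(\hat x,2s)$ shows that $\Sigma(x,s)$ lies in a cap $\{\omega\cdot e>-3\eta\}$. Hence $\beta=(1-C\eta)\mathbf 1_{[\delta/\eta,\,c_\eta]}$ is admissible at $x$. By \eqref{Kbound} and \eqref{Lbound},
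$$K+L\le C_\eta\,\delta^{-C\eta}\qquad\text{in }T(\xi,2),$$
with $C$ independent of $\eta$. Given $q$, we choose $\eta$ with $C\eta q<1$. This proves (2).

\step{Step III: polyhedra}
Consider the hyperplanes whose union contains $\po$, and let $\rho(x)$ be the distance from $x$ to the union of their pairwise intersections. If $c$ is small and $2\delta(x)<s\le c\rho(x)$, then $B(x,2s)$ meets exactly one of the hyperplanes. That hyperplane contains $\hat x$, and $\Omega\cap B(x,2s)$ lies on one side of it. Thus $\Sigma(x,s)$ lies in a cap $\{\omega\cdot e>-\delta(x)/s\}$.

Let $t=\min(1,\max(2\delta(x),c\rho(x)))$. By Lemma~\ref{Lsphere}, the function $\beta$ equal to $(1-C\delta(x)/s)_+$ for $2\delta(x)<s<t$, to $\beta_0$ for $t<s<1$, and to $0$ elsewhere, is admissible at $x$. So \eqref{Lbound} gives
$$L\le Ct^{\beta_0-1}\le C(1+\rho^{\beta_0-1}).$$
Since $\rho$ is the distance to finitely many affine subspaces of codimension $2$, we get $\int_{T(\xi,2)}L^q\le C$ for $q<2/(1-\beta_0)$.

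\step{Step IV: planar domains}
Let $d=2$ and $\xi=0$. The Jordan domain
$$U=\{|x_1|<\Lambda,\ \varphi(x_1)<x_2<(m+1)\Lambda\}$$
lies between $T(\xi,\Lambda)$ and $T(\xi,\Lambda^2)$. Let $\Phi$ map $U$ conformally onto the upper half-plane, with the bottom arc going to $(0,\infty)$. If $v$ is a positive solution in $T(\xi,\Lambda^2)$, the Herglotz representation gives
$$\frac{v\circ\Phi^{-1}(z)}{\im z}=b+\int_{(-\infty,0]}\frac{d\mu(t)}{|z-t|^2},\qquad b\ge0,\ \mu\ge0 .$$
The gradient of the logarithm of the right-hand side has length at most
$$\frac2{\dist(z,(-\infty,0])}\le\frac{2\arg z}{\im z}.$$
In $T(\xi,2)$ we also have $|\Phi'|=|\nabla\im\Phi|\le2\im\Phi/\delta$. Hence $\gamma\le8\arg\Phi/\delta$ there. But $\arg\Phi$ is a positive solution in $T(\xi,\Lambda)$, bounded by $\pi$. So \eqref{BH} and \eqref{Kcomp} give $L\le CK^2$.

On the circle, $\alpha(\Sigma)\ge1/(2|\Sigma|)$ for every proper open subset $\Sigma$. Thus \eqref{cone} and \eqref{Kbound} give $K\le C\delta^{a-1}$, with $a=\frac1{2(1-\beta_0)}\in(\frac12,1)$. By \eqref{K2},
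$$\int_{S_\ell}L^q\le C\int_{S_\ell}K^{2q}\le C\ell^{\,1-2(q-1)(1-a)} .$$
This is summable for $q<1+\frac1{2(1-a)}$, a number larger than $2$. This completes the proof of (3).
\end{proof}

Theorems~\ref{crit} and~\ref{T4} together give Theorem~\ref{T1}, Theorem~\ref{T3}, and parts (1) and (2) of Theorem~\ref{T2}. It remains to show that the exponent $2$ cannot be raised.

\begin{proof}[Proof of the last assertion of Theorem~\ref{T2}]
Let $p>2$ and $a=1-1/p\in(\frac12,1)$. Let $(\rho,\omega)$ be polar coordinates in the $(x_1,x_2)$ plane, and set
$$\Omega=\{x\in(-\tfrac12,\tfrac12)^d:\ \rho>0,\ 0<\omega<\pi/a\},\qquad H_j=\rho^{ja}\sin(ja\omega),\quad j=1,2 .$$
We have $\Delta(\rho^2\sin^2a\omega)=2a^2+4(1-a^2)\sin^2a\omega\ge2a^2$, and $\rho^2\sin^2a\omega\le H_1$ in $\Omega$. The maximum principle therefore gives
$$\tau\le\frac{H_1-\rho^2\sin^2a\omega}{2a^2}\le2H_1 .$$
Near the origin $\tau\ge cH_1$, by \eqref{BH} applied to $H_1$ and to the Green potential of an interior ball.

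Let $u=\chi H_2$, where $\chi\in C_0^\infty((-\frac12,\frac12)^d)$ equals $1$ near the origin. Since $2a>1$, the function $u$ is Lipschitz and $\Delta u$ is bounded in $\Omega$. As $u$ vanishes on $\po$, it belongs to $D_p$. Put $\theta=u/\tau$. Near the origin, for $\frac\pi{4a}<\omega<\frac\pi{3a}$, both $\tau$ and $\theta$ are comparable to $\rho^a$.

Fix such an $\omega$ and small $x_3,\dots,x_d$, and regard $\theta$ as a function of $\rho$. For $N>1$ and small $t$, the affine function that agrees with $\theta$ at $t/N$ and $Nt$ is at most $C(N^{-a}+N^{a-1})t^a$ at $\rho=t$. If $N$ is a large constant, this is less than $\theta(t)/2$. Hence $\int_{t/N}^{Nt}|\partial_\rho^2\theta|\,d\rho\ge ct^{a-1}$, and by H\"older's inequality
$$\int_{t/N}^{Nt}|\tau\,\partial_\rho^2\theta|^p\,\rho\,d\rho\ge c\,t^{2-2p(1-a)}=c .$$
There are infinitely many disjoint intervals of this form. Integrating in the other variables, we conclude that $\tau\nabla^2\theta\notin L^p(\Omega)$.
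\end{proof}

\end{document}
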